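\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\title{The number of rounds needed to learn a hidden hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many rounds of edge-detecting queries a randomised algorithm needs to learn an $r$-uniform hypergraph with $n$ vertices and at most $m$ edges, where $r$ is fixed and $m$ is known. We show that $\cO(m \log n)$ queries suffice in $\lceil \log_\varphi r \rceil + 1$ rounds, where $\varphi$ is the golden ratio, while algorithms with at most $\log_\varphi r - 2$ rounds need $\Omega(m^{1+\eps})$ queries. We prove an equally precise result for every polynomial number of queries, and we find the optimal exponent of two-round algorithms for every $r$.

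This improves on the $\cO(\log^2 m)$ rounds of Angluin and Chen, and closes a gap that Abasi and Bshouty left open for graphs. The lower bounds build on an argument of Michel and Scott for maximal independent set queries.
\end{abstract}

\section{Introduction}

In the hidden hypergraph problem, an algorithm has to find the edges of an unknown $r$-uniform hypergraph $H$ on a set $V$ of $n$ vertices. It is told that $H$ has at most $m$ edges, and it can access $H$ only through \emph{edge-detecting queries}. Such a query is a set $Q \subseteq V$, and it is \emph{positive} if it contains an edge and \emph{negative} otherwise. Queries often model experiments that are slow but can be run side by side. They are therefore grouped into \emph{rounds}, and a query may only depend on answers from earlier rounds. This leads to the following question.
\begin{quote}
How many rounds are needed to learn a hypergraph with a given number of queries?
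\end{quote}
For $r = 1$, the hidden hypergraph problem is group testing. For larger $r$, it has been studied for matchings, stars, and cliques \cite{ABKRS04,AA05}, general graphs \cite{AC08,AB19}, and hypergraphs \cite{AC06,ABM18,BHW22,PT26}, where it amounts to learning a monotone DNF formula from membership queries \cite{ABM14}.

We write $q_k(n,m,r)$ for the least $t$ such that some randomised algorithm with $k$ rounds and at most $t$ queries in total learns every such hypergraph with probability at least $2/3$. We regard $r \ge 2$ and $k \ge 1$ as constants, and all lower bounds assume that $n \ge m$. In this range, counting hypergraphs shows that $q_k(n,m,r) = \Omega(m \log n)$ for every $k$.

\textbf{Algorithms with few queries.} Angluin and Chen \cite{AC06} showed that the counting bound can almost be attained with a polylogarithmic number of rounds.

\begin{theorem}[Angluin and Chen]\label{thm:ac}
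There is a randomised algorithm that learns any $r$-uniform hypergraph with high probability using $\cO(2^{4r} m \cdot \mathrm{poly}(r, \log n))$ queries and $\cO(\min\{2^r (\log m + r)^2, (\log m + r)^3\})$ rounds.
\end{theorem}

For graphs, a constant number of rounds is enough \cite{AC08,AB19}. For $r \ge 3$, to our knowledge, it was not known whether the number of rounds has to grow with $m$, and even two rounds had not been ruled out. We determine the number of rounds up to a small additive constant, and we do so for every polynomial number of queries.

\begin{theorem}\label{thm:main}
Let $C \ge 1$ be a real constant and let $\lambda = (C + \sqrt{C^2+4})/2$.
\begin{enumerate}[(a)]
\item If $k \ge \log_\lambda r + 1$, then $q_k(n,m,r) = \cO(m^C \log n)$.
\item If $k \le \log_\lambda r - 2$, then $q_k(n,m,r) = \Omega(m^{C+\eps})$ for some constant $\eps > 0$.
\end{enumerate}
\end{theorem}

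For $C = 1$, the base $\lambda$ is the golden ratio $\varphi$. So, when $n$ is polynomial in $m$, the number of rounds needed to attain the counting bound differs from $\log_\varphi r$ by at most two.

\textbf{Algorithms with few rounds.} We can also fix $k$ and ask for the best exponent of $m$. Define the Fibonacci polynomials by $P_{-1} = 0$, $P_0 = 1$, and $P_j(C) = C P_{j-1}(C) + P_{j-2}(C)$.

\begin{theorem}\label{thm:fixedk}
Let $C \ge 2$ be an integer. If $r \le P_k(C)$, then $q_k(n,m,r) = \cO(m^C \log n)$, and if $r \ge P_k(C)$, then $q_k(n,m,r) = \Omega(m^C)$.
\end{theorem}

Thus, the exponent is exactly $C$ when $r = P_k(C)$. Since $C^k \le P_k(C) \le (C+1)^k$, it is always within an absolute constant of $r^{1/k}$. For two rounds, we find the exponent for all $r$.

\begin{theorem}\label{thm:two}
We have $q_2(n,m,r) = \Omega(m^{c(r)})$ and $q_2(n,m,r) = \cO(m^{c(r)} \log n)$, where
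\[
c(r) = \max_{s \in \{1, \dots, r-1\}} \min\left\{ \frac{r-1}{s}, \frac{(s+1)(r-1)}{r+s-1} \right\}.
\]
\end{theorem}

For $r = 2, \dots, 6$, the values of $c(r)$ are $1$, $4/3$, $3/2$, $2$, and $15/7$. In particular, two rounds and $\cO(m \log n)$ queries suffice for graphs. Abasi and Bshouty \cite{AB19} had proved this for $n > 2^m$. For general $n$, they gave the upper bound $\cO(m^{4/3} \log n)$ and listed the two-round case as open.

Our lower bounds start from an idea of Michel and Scott \cite{MS24}, who used it for cover-free families and maximal independent set queries. A query of density $\alpha$ contains $w$ random vertices and avoids $\ell$ further random vertices with probability $\alpha^w (1-\alpha)^\ell$, and this is small whatever $\alpha$ is. We replace the avoided vertices by the petals of a sunflower, and then nest several sunflowers so that each of them hides the core of the next. For Theorem~\ref{thm:two} we also borrow their hidden clique joined to a random set. Revealing one layer of a random instance per round is a method that goes back to Karp, Upfal, and Wigderson \cite{KUW88}. It has been applied to hypergraphs in which small edges hide larger ones \cite{BHW22,KPS25}, but that mechanism is not available when all edges have the same size.

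Our algorithm shows that nested cores are essentially the only obstacle. As in \cite{AC06}, it takes random queries around sets of high degree. The saving in rounds comes from sampling at many densities at once and reusing each sample for all the small sets that it contains.

We prove the lower bounds in Section~\ref{sec:lower} and the upper bounds in Section~\ref{sec:upper}. Section~\ref{sec:open} discusses the gaps that remain.

\textbf{Notation.} We identify a hypergraph with its set of edges, and write $d(S)$ for the number of edges of $H$ that contain $S$. A \emph{non-edge} is a set of $r$ vertices that is not an edge. We abbreviate $S \setminus \{v\}$ to $S - v$. Logarithms without a base are binary, and implicit constants may depend on $r$, $k$, and $C$.

\section{Lower bounds}\label{sec:lower}

In this section we prove the lower bounds in Theorems~\ref{thm:main}, \ref{thm:fixedk}, and~\ref{thm:two}. We may assume that $m$ is large. As in \cite{MS24}, we use that $x^w (1-x)^\ell$ attains its maximum on $[0,1]$ at $x = w/(w+\ell)$, so that
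\begin{equation}\label{eq:block}
x^w (1-x)^\ell \le \left(\frac{w}{\ell}\right)^w \qquad \text{for all } x \in [0,1] \text{ and } w, \ell > 0.
\end{equation}
Our hard instances consist of $k+1$ layers. The next lemma says that if each layer hides the later ones from any single query, then $k$ rounds do not reach the last layer.

\begin{lemma}\label{lem:layers}
Let $\emptyset = H_0 \subseteq H_1 \subseteq \dots \subseteq H_{k+1}$ be random hypergraphs on $V$, not necessarily uniform, with the following properties.
\begin{enumerate}[(i)]
\item With probability at least $1/2$, $H_{k+1}$ is $r$-uniform, has at most $m$ edges, and differs from $H_k$.
\item For all $1 \le i \le k$ and $Q \subseteq V$, and for every value of $H_{i-1}$,
\[
\pr(Q \text{ is negative for } H_i \text{ and positive for } H_{k+1} \mid H_{i-1}) \le \delta.
\]
\end{enumerate}
Then $q_k(n,m,r) \ge 1/(6k\delta)$.
\end{lemma}

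\begin{proof}
Take an algorithm with $t = q_k(n,m,r)$ queries, and extend it to invalid inputs in any way that uses at most $k$ rounds and $t$ queries. We run it on all the hypergraphs $H_j$ with the same random choices.

Fix these choices, and let $\cQ_i$ be the set of queries in round $i$ of the run on $H_{i-1}$. This set is determined by $H_{i-1}$. By (ii), with probability at least $1 - kt\delta$ it holds for all $i$ that every query in $\cQ_i$ has the same answer for $H_i$ and $H_{k+1}$, and hence for all $H_j$ with $j \ge i$.

In that case, we claim that the runs on $H_i, \dots, H_{k+1}$ agree in their first $i$ rounds. This is trivial for $i = 0$. If it holds for $i-1$, then the runs on $H_{i-1}, \dots, H_{k+1}$ all ask $\cQ_i$ in round $i$, and those on $H_i, \dots, H_{k+1}$ receive the same answers. This proves the claim. For $i = k$, it shows that the outputs on $H_k$ and $H_{k+1}$ differ with probability at most $kt\delta$.

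On the other hand, if the event in (i) occurs, then both outputs are correct with probability at least $1/3$, and then they differ. So, $kt\delta \ge 1/6$.
\end{proof}

In both constructions below, we list at most $m/(2r^2)$ edges, and each of them consists of $r$ independent and uniformly random vertices. The last layer is a single edge, and one of its vertices is independent of $H_k$ and of its other vertices. This already implies (i). Indeed, since $n \ge m$, some edge has a repeated vertex with probability at most $\binom{r}{2} m/(2r^2 n) \le 1/4$, and the last edge has $r$ vertices and belongs to $H_k$ with probability at most $m/(2r^2 n) \le 1/8$.

\subsection{Nested sunflowers}

Consider sunflowers with cores $K_1 \subseteq K_2 \subseteq \dots$, where the $i$-th sunflower has $\Theta(m)$ random petals of size $s_i$. Suppose that an algorithm knows $K_{i-1}$ and looks for $K_{i+1}$. A query of density much larger than $m^{-1/s_i}$ contains a petal of the $i$-th sunflower, and then it makes no difference whether it also contains an edge of a later one. A sparser query is unlikely to contain the $s_{i-1} - s_{i+1}$ unknown vertices of $K_{i+1}$. This is where the Fibonacci recurrence comes from.

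\begin{lemma}\label{lem:sunflowers}
Let $C > 0$, and let $r = s_0 \ge s_1 \ge \dots \ge s_k \ge 1$ and $s_{k+1} = 0$ be integers with $s_{i-1} - s_{i+1} \ge C s_i$ for all $1 \le i \le k$. Then $q_k(n,m,r) = \Omega(m^C)$.
\end{lemma}

\begin{proof}
Let $\ell = \lfloor m/(4kr^2) \rfloor$. All vertices in this proof are chosen from $V$ independently and uniformly at random. Choose $v_1, \dots, v_r$ and set $K_i = \{v_1, \dots, v_{r-s_i}\}$. For $1 \le i \le k$, let $\cB_i$ consist of $\ell$ sets, each formed by choosing $s_i$ vertices. Define
\[
H_i = H_{i-1} \cup \{K_i \cup B : B \in \cB_i\} \quad \text{for } 1 \le i \le k, \qquad H_{k+1} = H_k \cup \{K_{k+1}\}.
\]
Since $H_k$ does not depend on $v_r$, property (i) holds.

To check (ii), condition on $v_1, \dots, v_{r-s_{i-1}}$ and $\cB_1, \dots, \cB_{i-1}$, which determine $H_{i-1}$. Let $Q \subseteq V$ and $\alpha = |Q|/n$. Every edge of $H_{k+1} \setminus H_i$ contains $K_{i+1}$. So, if $Q$ is negative for $H_i$ and positive for $H_{k+1}$, then it contains $K_{i+1}$. It then also contains $K_i$, and hence no set from $\cB_i$. By \eqref{eq:block} with $x = \alpha^{s_i}$, the probability of this is at most
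\[
\alpha^{s_{i-1} - s_{i+1}} (1 - \alpha^{s_i})^\ell \le x^C (1-x)^\ell \le (C/\ell)^C = \cO(m^{-C}).
\]
The result follows from Lemma~\ref{lem:layers}.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:fixedk}]
For Theorem~\ref{thm:fixedk}, apply Lemma~\ref{lem:sunflowers} with $s_0 = r$ and $s_i = P_{k-i}(C)$ for $1 \le i \le k+1$.

For Theorem~\ref{thm:main}(b), let $u_{-1} = 0$, $u_0 = 1$, and $u_j = \lfloor C u_{j-1} \rfloor + u_{j-2} + 1$. Then
\[
u_j + \frac1C \le C \left(u_{j-1} + \frac1C\right) + \left(u_{j-2} + \frac1C\right).
\]
As $\lambda^2 = C\lambda + 1 \ge 2$, induction gives $u_j + 1/C \le \lambda^{j+2}$ for all $j \ge -1$. In particular, $u_k \le r$. Set $s_0 = r$ and $s_i = u_{k-i}$ for $1 \le i \le k+1$. Each of the $k$ ratios $(s_{i-1} - s_{i+1})/s_i$ is strictly larger than $C$, so Lemma~\ref{lem:sunflowers} applies with $C + \eps$ in place of $C$ for some $\eps > 0$.
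\end{proof}

\subsection{A hidden clique}

For two rounds, we can do better by giving the first sunflower fewer petals and spending the remaining edges on decoys for its core. The decoys will be all subsets of a clique that have the right size. A negative query meets the clique in fewer than $r$ vertices, and so it can only inspect a bounded number of them.

\begin{lemma}\label{lem:clique}
Let $1 \le s < r$ be an integer and let $s/r \le b \le 1$. Then $q_2(n,m,r) = \Omega(m^C)$, where $C = \min\{b(r-1)/s,\ s+1-b\}$.
\end{lemma}

\begin{proof}
Let $\mu = \lfloor \eta m \rfloor$ for a small constant $\eta > 0$, and set $h = r + \lceil \mu^{(1-b)/(r-s)} \rceil$ and $\ell = \lceil \mu^b \rceil$. Choose vertices $u_1, \dots, u_h$, $v_1, \dots, v_s$, and $w_1, \dots, w_\mu$, as well as a family $\cB$ of $\ell$ sets of $s$ vertices, with all vertices independent and uniformly random. For $J \subseteq \{1, \dots, h\}$, write $U_J = \{u_j : j \in J\}$. Finally, let $I \subseteq \{1, \dots, h\}$ be an independent and uniformly random set of size $r-s$, and let $K = U_I \cup \{v_1, \dots, v_{s-1}\}$. Define
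\begin{align*}
H_1 &= \{U_J : |J| = r\} \cup \{U_J \cup B : |J| = r-s,\ B \in \cB\}, \\
H_2 &= H_1 \cup \{K \cup \{w_j\} : 1 \le j \le \mu\}, \\
H_3 &= H_2 \cup \{K \cup \{v_s\}\}.
\end{align*}
We have $\binom{h}{r-s} = \Theta(\mu^{1-b})$, and $b \ge s/r$ implies that $\binom{h}{r} = \cO(\mu)$. So, we have listed $\cO(\mu)$ edges, and (i) holds if $\eta$ is small enough.

Let $Q \subseteq V$ and $\alpha = |Q|/n$. If $Q$ is negative for $H_1$ and positive for $H_3$, then it contains $K$ and no set from $\cB$. By \eqref{eq:block} with $x = \alpha^s$, this has probability
\[
\alpha^{r-1} (1 - \alpha^s)^\ell = \cO(\ell^{-(r-1)/s}) = \cO(m^{-b(r-1)/s}).
\]
Next, condition on $u_1, \dots, u_h$ and $\cB$, which determine $H_1$. If $Q$ contains $u_j$ for at least $r$ indices $j$, then it is positive for $H_2$. Otherwise, $Q$ can only be negative for $H_2$ and positive for $H_3$ if it contains $U_I$ and $v_1, \dots, v_s$ but none of $w_1, \dots, w_\mu$. Using \eqref{eq:block} again, this has probability at most
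\[
\frac{\binom{r-1}{r-s}}{\binom{h}{r-s}} \cdot \alpha^s (1-\alpha)^\mu = \cO(m^{-(1-b)-s}).
\]
So, (ii) holds with $\delta = \cO(m^{-C})$, and we can apply Lemma~\ref{lem:layers}.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:two}]
Let $1 \le s < r$. If $s^2 \ge r-1$, then Lemma~\ref{lem:clique} with $b = 1$ gives the exponent $(r-1)/s$. Otherwise, $b = s(s+1)/(r+s-1)$ lies between $s/r$ and $1$, and it gives the exponent $(s+1)(r-1)/(r+s-1)$. Now take the best $s$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

All our upper bounds come from one algorithm. We will show that it is only likely to fail if there is a sequence resembling the one in Lemma~\ref{lem:sunflowers}. Here, we have to allow the $i$-th core to lie in only about $m^{b_i}$ edges, as in Lemma~\ref{lem:clique}.

An \emph{obstruction} for $(r,k,C)$ consists of integers $r = s_0 \ge s_1 \ge \dots \ge s_k \ge 1$ and $s_{k+1} \ge 0$, together with reals $b_0 = 1$ and $b_1, \dots, b_k \in (0,1]$, such that
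\begin{equation}\label{eq:obstruction}
b_{i+1} (s_i - s_{i+2}) > s_{i+1} (C - 1 + b_i) \qquad \text{for all } 0 \le i < k.
\end{equation}

\begin{lemma}\label{lem:algorithm}
If $C \ge 1$ and there is no obstruction for $(r,k,C)$, then there is a $k$-round algorithm with $\cO(m^C \log n)$ queries that learns $H$ with probability at least $1 - n^{-r}$.
\end{lemma}

Throughout this section, we may assume that $n \ge r$ and $1 \le m \le n^r$.

\subsection{Kernels}

We first describe the sets that play the role of the cores in an arbitrary hypergraph. For a positive integer $a$, let $V_a$ be a random set that contains each vertex independently with probability $2^{-a}$. For $S \subseteq V$ with $|S| \le r$, define
\[
f_a(S) = \pr(S \cup V_a \text{ is positive}).
\]
This does not increase with $a$. An edge inside $S \cup V_a$ either contains $S$ or lies inside $(S - v) \cup V_a$ for some $v \in S$. Therefore,
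\begin{equation}\label{eq:union}
f_a(S) \le d(S) \, 2^{-a(r-|S|)} + \sum_{v \in S} f_a(S - v).
\end{equation}
Set $\theta_j = (8r)^{j-r-1}$ for $0 \le j \le r$. Let $M$ be the least multiple of $r$ with $2^M \ge 4m/\theta_0$, and let $a_0 = M/r$. Note that $2^M = \cO(m)$.

We call a pair $(K,a)$ with $|K| < r$ a \emph{kernel} if
\[
f_a(K) \ge \theta_{|K|}/2 \quad \text{and} \quad f_a(K - v) \le 2\theta_{|K|-1} \text{ for all } v \in K.
\]
It is a \emph{sharp kernel} if, in addition, $f_a(K) \ge \theta_{|K|}$ and $f_a(K-v) \le \theta_{|K|-1}$ for all $v \in K$. The algorithm will spend a number of queries proportional to $2^{a(r-|K|)}$ on each kernel that it finds. The next lemma shows that it can afford to do so.

\begin{lemma}\label{lem:cost}
Every kernel $(K,a)$ satisfies $a(r - |K|) \le M$, and the sum of $2^{a(r-|K|)}$ over all kernels is $\cO(m)$.
\end{lemma}

\begin{proof}
For a kernel, the sum in \eqref{eq:union} is at most $\theta_{|K|}/4$. So, $d(K) 2^{-a(r-|K|)} \ge \theta_{|K|}/4 \ge \theta_0/4$, which means that
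\[
2^{a(r-|K|)} \le 4d(K)/\theta_0 \le 2^M.
\]
For fixed $K$, the sum over $a$ is geometric, and hence at most $8d(K)/\theta_0$. It remains to observe that $\sum_K d(K) \le 2^r m$.
\end{proof}

We also need that every non-edge can be approached through a chain of sharp kernels.

\begin{lemma}\label{lem:chain}
For every non-edge $F$, there are an integer $a^*$ with $a_0 < a^* \le M$ and sets
\[
\emptyset = K(a_0) \subseteq K(a_0+1) \subseteq \dots \subseteq K(a^*) = F
\]
such that $f_{a^*}(F) \le 1/2$ and $(K(a),a)$ is a sharp kernel for all $a_0 < a < a^*$.
\end{lemma}

\begin{proof}
Say that $S$ is \emph{heavy at $a$} if $f_a(S) \ge \theta_{|S|}$. Every edge has a vertex outside $F$, so every $S \subseteq F$ satisfies $f_M(S) \le m 2^{-M} < \theta_0$. Hence, there is a least integer $a^* > a_0$ such that no subset of $F$ is heavy at $a^*$, and $a^* \le M$. In particular, $f_{a^*}(F) < \theta_r \le 1/2$.

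Set $K(a^*) = F$ and $K(a_0) = \emptyset$. For $a = a^* - 1, \dots, a_0 + 1$ in turn, let $K(a)$ be minimal among the subsets of $K(a+1)$ that are heavy at $a$. There is such a subset for $a = a^* - 1$ by the choice of $a^*$. For smaller $a$, the set $K(a+1)$ is heavy at $a+1$, and therefore at $a$.

By minimality, $(K(a),a)$ is a sharp kernel provided that $K(a) \neq F$. But if $K(a) = F$, then \eqref{eq:union} and $d(F) = 0$ would give $\theta_r \le f_a(F) \le r\theta_{r-1}$, which is false.
\end{proof}

\subsection{The algorithm}

The algorithm keeps a list $\cL$ of pairs, which initially contains only $(\emptyset, a_0)$. The \emph{reach} of a pair $(K,a)$ is
\[
\rho(K,a) = a(r - |K|) + (C-1)M.
\]
A pair $(S,x)$, where $|S| \le r$ and $x$ is an integer with $a_0 < x \le M$, is \emph{visible} from $(K,a)$ if
\[
(x-1) \, |S \setminus K| \le \rho(K,a).
\]
In that case, $(S',x)$ is also visible from $(K,a)$ for all $S' \subseteq S$. Let $T = \lceil A \log n \rceil$ for a large constant $A$. Each of the $k$ rounds consists of three steps.
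\begin{enumerate}[1.]
\item For all $(K,a) \in \cL$, all $K' \subseteq K$, and all integers $0 \le j \le r$ and $a_0 < x \le M$ with $(x-1)j \le \rho(K,a)$, ask a batch of $T 2^{xj}$ queries of the form $K' \cup V_x$, using an independent copy of $V_x$ for each query.
\item For every $(S,x)$ that is visible from a pair in $\cL$, let $(K,a)$ be the first such pair in the list. Take its batch for $K' = S \cap K$, $j = |S \setminus K|$, and $x$. Let $g_x(S)$ be the number of positive queries in this batch that contain $S$, divided by $T$.
\item Add to $\cL$ every such $(S,x)$ that is not yet listed and satisfies $|S| < r$, $g_x(S) \ge \frac34 \theta_{|S|}$, and $g_x(S - v) \le \frac54 \theta_{|S|-1}$ for all $v \in S$.
\end{enumerate}
At the end, the algorithm outputs all sets of $r$ vertices that are not contained in any negative query.

\begin{proof}[Proof of Lemma~\ref{lem:algorithm}]
Consider a pair $(S,x)$ in Step 2. A query in its batch contains $S$ with probability $2^{-xj}$, and conditional on this it is distributed as $S \cup V_x$. So, $T g_x(S)$ is binomial with mean $T f_x(S) \le T$, and Chernoff's inequality gives
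\[
\pr\big(|g_x(S) - f_x(S)| > \theta_0/4\big) \le 2\exp(-\theta_0^2 T/48).
\]
Moreover, if $f_x(S) \le 1/2$, then the batch has no negative query containing $S$ with probability at most $(1 - 2^{-xj}/2)^{T2^{xj}} \le \exp(-T/2)$. Call a run \emph{typical} if neither of these two events ever occurs. Each round considers at most $(n+1)^r M$ pairs, and $M = \cO(\log n)$. So, if $A$ is large enough, the run is typical with probability at least $1 - n^{-r}$. In a typical run, Step 3 adds only kernels to $\cL$, and it adds every visible sharp kernel that is not yet listed.

We now count the queries in a typical run. Let $(K,a) \in \cL$ and $\rho = \rho(K,a)$. For each $K'$ and each $j \ge 1$, the sizes of the batches form a geometric series with sum at most $2^{j+1} 2^\rho T$. For $j = 0$, their sum is at most $MT \le r 2^\rho T$, because $\rho \ge a_0$. So, this pair causes $\cO(2^\rho T)$ queries per round. By Lemma~\ref{lem:cost}, the total number of queries is
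\[
\cO\big(2^{(C-1)M} (2^M + m) T\big) = \cO(m^C \log n).
\]
We stop the algorithm if it is about to exceed this bound, which does not affect typical runs.

The output always contains every edge. Suppose for a contradiction that the output of a typical run also contains a non-edge $F$. Take the chain from Lemma~\ref{lem:chain} and let $\sigma(a) = r - |K(a)|$. This function is non-increasing, and it satisfies $\sigma(a) \ge 1$ for $a < a^*$. By Lemma~\ref{lem:cost}, we also have $a\sigma(a) \le M$, with equality for $a = a_0$.

We track the progress of the algorithm along this chain. Given $a_i < a^*$, let $a_{i+1}$ be the largest integer $x$ with $a_i < x \le a^*$ and
\begin{equation}\label{eq:step}
(x-1)\big(\sigma(a_i) - \sigma(x)\big) \le a_i \sigma(a_i) + (C-1)M.
\end{equation}
This is well defined, since $x = a_i + 1$ satisfies \eqref{eq:step}. As the chain is nested, \eqref{eq:step} says that $(K(x),x)$ is visible from $(K(a_i),a_i)$.

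Suppose that $i < k$ and that $(K(a_i),a_i) \in \cL$ at the start of round $i+1$, as is the case for $i = 0$. Then $(K(a_{i+1}),a_{i+1})$ is visible in this round. If $a_{i+1} = a^*$, then $F$ lies in a negative query, contrary to our assumption. So, $a_{i+1} < a^*$, and $(K(a_{i+1}),a_{i+1})$ is a sharp kernel and belongs to $\cL$ at the end of the round. By induction, $a_k < a^*$, and so $a_{k+1}$ is also defined.

Set $s_i = \sigma(a_i)$ for $0 \le i \le k+1$ and $b_i = a_i s_i/M$ for $0 \le i \le k$. Then $r = s_0 \ge \dots \ge s_k \ge 1$, $b_0 = 1$, and $0 < b_i \le 1$. For $0 \le i < k$, the integer $x = a_{i+1} + 1$ is at most $a^*$, and so it violates \eqref{eq:step}. Since $x \le a_{i+2}$, we have $\sigma(x) \ge s_{i+2}$. Therefore,
\[
a_{i+1}(s_i - s_{i+2}) \ge a_{i+1}\big(s_i - \sigma(x)\big) > M(C - 1 + b_i).
\]
Multiplying by $s_{i+1}/M$ gives \eqref{eq:obstruction}. We have found an obstruction, which is a contradiction.
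\end{proof}

Since the output always contains $H$, one further round that queries each output set individually removes all errors, and it uses at most $m+1$ queries in expectation.

\subsection{Obstructions}

It remains to show that obstructions only exist if $r$ is large.

\begin{lemma}\label{lem:obstruction}
Suppose that $C \ge 1$ and that there is an obstruction for $(r,k,C)$.
\begin{enumerate}[(a)]
\item We have $r > \lambda^{k-1}$, where $\lambda = (C + \sqrt{C^2+4})/2$.
\item If $C \ge 2$, then $r > P_k(C)$.
\item If $k = 2$, then $C < c(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), we may assume that $k \ge 2$. Note that $C - 1 + b_i \ge Cb_i$. Multiplying the $k$ inequalities in \eqref{eq:obstruction} and using $b_k \le b_0$, we get
\[
\prod_{i=0}^{k-1} (s_i - s_{i+2}) > C^k s_1 \cdots s_k.
\]
Let $z_i = s_{i+2}/s_i \in [0,1)$. Dividing by $s_0 \cdots s_{k-1}$ and dropping the last factor gives the first of the two bounds
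\[
\prod_{i=0}^{k-2} (1 - z_i) > \frac{C^{k-1}}{r} \qquad \text{and} \qquad \prod_{i=0}^{k-2} z_i = \frac{s_{k-1} s_k}{s_0 s_1} \ge \frac{1}{r^2}.
\]
By the AM--GM inequality, the geometric means of the numbers $1 - z_i$ and of the numbers $z_i$ add up to at most $1$. So, $y = r^{1/(k-1)}$ satisfies $C/y + 1/y^2 < 1$, which means that $y > \lambda$.

For (b), write $P_j = P_j(C)$ and let $y_j = CP_{j-1}/b_j + P_{j-2}$. Then $y_j \ge P_j$, and since $C \ge 2$,
\begin{equation}\label{eq:gain}
y_j (C - 1 + b_j) - CP_j = (1 - b_j) \left( \frac{C(C-1)P_{j-1}}{b_j} - P_{j-2} \right) \ge 0.
\end{equation}
We claim that $r > y_j s_j + P_{j-1} s_{j+1}$ for all $1 \le j \le k$. For $j = 1$, this is \eqref{eq:obstruction} with $i = 0$. If the claim holds for some $j < k$, then \eqref{eq:obstruction} with $i = j$ and \eqref{eq:gain} give
\[
r > \left( \frac{y_j (C - 1 + b_j)}{b_{j+1}} + P_{j-1} \right) s_{j+1} + y_j s_{j+2} \ge y_{j+1} s_{j+1} + P_j s_{j+2}.
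\]
This proves the claim, and $j = k$ yields $r > y_k \ge P_k$.

For (c), let $s = s_1$. Since $s_2 \ge 1$, $s_3 \ge 0$, and $b_2 \le 1$, the two inequalities in \eqref{eq:obstruction} imply that
\[
b_1 (r-1) > Cs \qquad \text{and} \qquad s > C - 1 + b_1.
\]
The first shows that $s < r$ and $C < (r-1)/s$. Substituting it into the second, we get $s + 1 > C + Cs/(r-1)$, that is, $C < (s+1)(r-1)/(r+s-1)$. So, $C < c(r)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:main}, \ref{thm:fixedk}, and~\ref{thm:two}]
In Theorem~\ref{thm:main}(a) we have $r \le \lambda^{k-1}$, and in Theorem~\ref{thm:fixedk} we have $C \ge 2$ and $r \le P_k(C)$. For Theorem~\ref{thm:two}, take $C = c(r)$, which is at least $1$ as the term $s = 1$ shows. In each case, Lemma~\ref{lem:obstruction} rules out an obstruction, and Lemma~\ref{lem:algorithm} provides the algorithm.
\end{proof}

\section{Open problems}\label{sec:open}

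We have determined the trade-off between rounds and queries up to an additive constant in the number of rounds and a factor of $\log n$ in the number of queries. For $k \ge 3$, we do not know the exact exponent for all $r$. Lemma~\ref{lem:algorithm} gives a candidate, but our lower bounds only use decoys in the first layer, and it is not clear that decoys in later layers can be kept hidden.

\begin{problem}
What is the optimal exponent of $m$ in $q_k(n,m,r)$ for $k \ge 3$ and general $r$? In particular, what is the exact number of rounds needed for $\cO(m \log n)$ queries?
\end{problem}

We treated $r$ as a constant. For $C = 1$, the thresholds $\theta_j$ lead to a factor of $r^{\cO(r)}$ in the number of queries, which is worse than the dependence on $r$ in Theorem~\ref{thm:ac}.

\begin{problem}
Can $r$-uniform hypergraphs be learned in $\cO(\log r)$ rounds with $2^{\cO(r)} m \log n$ queries?
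\end{problem}

Finally, our algorithm needs to know $m$ to choose its first pair $(\emptyset, a_0)$, and the analysis depends on this choice through the condition $b_0 = 1$.

\begin{problem}
If the number of edges $m$ is unknown, can $m \cdot \mathrm{poly}(\log n)$ queries be achieved with a number of rounds that depends only on $r$?
\end{problem}

\end{document}
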